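# Minimax influence of adversarial outliers on large-dimensional covariance estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of an $N\times N$ covariance matrix from $n\propto N$ Gaussian samples, a fraction $\epsilon$ of which is replaced by an adversary who sees both the data and the covariance. We show that the minimax quadratic risk, over all estimators, is $R+\kappa\epsilon+o(\epsilon)$. Here $R$ is the risk of optimal nonlinear shrinkage on clean data, and $\kappa$ is given by a variational formula, which we solve in the case where linear shrinkage is optimal. An outlier always costs more than two missing samples. The constant $\kappa$ is approached in polynomial time by an estimator that does not know the population spectrum and that also covers heavy-tailed elliptical data. The matching lower bound comes from a contamination whose output has exactly the law of a clean sample.

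## I. Introduction

When the number of variables $N$ is comparable to the number of samples $n$, an unstructured covariance matrix cannot be estimated consistently. Estimators are then compared through their limiting risks. For clean data this program has led from linear shrinkage [1] to optimal nonlinear shrinkage [2]–[4].

For contaminated data, the analysis has concentrated on M-estimators [5], [6] and their regularized versions [7]–[9]. Auguin, Morales-Jimenez, McKay and Couillet [10] showed that well-tuned regularized Maronna estimators match linear shrinkage on clean data. They also introduced an infinitesimal measure of influence, and used it to compare weight functions when the outliers form a second random cluster. They left open how to choose the estimator and its regularization under a non-vanishing proportion of outliers. Nonlinear shrinkage has since been combined with Tyler's estimator to handle elliptical data [11]. The underlying question, which goes back to Hampel [12] in fixed dimension, has remained unanswered: how small can the worst-case influence of outliers be, and which estimator achieves it?

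A separate literature treats worst-case outliers [13]–[16]. Its bounds hold up to constant factors. When $n\propto N$ the clean risk is itself of order one, so these factors hide the effect of the outliers. For the spectral norm, there are also computational barriers at subquadratic sample sizes [17], [18]. For the mean, adaptive and oblivious adversaries have been separated in testing [19], and the order of the best sensitivity is known [20]. We know of no earlier sharp constant for adversarial covariance estimation in the proportional regime.

This article answers the question for the quadratic loss. Section III gives the smallest infinitesimal influence that any estimator can have. Section IV gives an efficient estimator approaching it, and Section V a contamination showing that no estimator does better. The proportion of outliers stays fixed as $N\to\infty$, and the results are exact to first order in that proportion.

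*Notation:* $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the spectral, Frobenius and trace norms. For a function $g$, set $g^{[1]}(x,y)=(g(x)-g(y))/(x-y)$ and $Dg(S)[E]=\frac{d}{dt}g(S+tE)|_{t=0}$. In an eigenbasis of $S$, the latter multiplies the entries of $E$ by $g^{[1]}(\lambda_i,\lambda_j)$. The top of the spectrum of a self-adjoint operator is $\lambda_{\max}$. All data are real.

## II. Review of the outlier-free problem

### A. Data model

Let $x_1,\dots,x_n$ be independent $\mathcal N(0,C)$ vectors, with $C$ in $\mathcal O_N=\{O\Lambda_NO^T:O\in O(N)\}$.

**Assumption 1.**

a. $N/n\to c\in(0,\infty)$, with $c\ne1$.

b. The eigenvalues of $\Lambda_N$ lie in a fixed interval $[\lambda_-,\lambda_+]\subset(0,\infty)$. Their empirical law converges to $\nu\neq\delta_1$, with $\int t\,\nu(dt)=1$.

The last condition is the trace normalization of [10]. We put $M_2=\int t^2\nu(dt)$.

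Let $\mu$ be the limiting spectral law of $S=\frac1n\sum_ix_ix_i^T$. Let $\underline m$ be the Stieltjes transform of $(1-c)\delta_0+c\mu$, the limiting spectral law of the Gram matrix.

### B. Optimal shrinkage

**Theorem 1** ([2]). *Define $f(x)=1/(x|\underline m(x)|^2)$ for $x>0$ in the support of $\mu$, and $f(0)=1/((c-1)\underline m(0))$ if $c>1$. Let $\mu_f(dx)=f(x)\mu(dx)$. Then $\frac1N\operatorname{Tr}Cg(S)\to\int g\,d\mu_f$ almost surely for continuous $g$, and*
$$1+c\int\frac{\mu_f(dx)}{x-w}=-\frac1{w\,\underline m(w)}.\tag{1}$$

The loss $\frac1N\|f(S)-C\|_F^2$ therefore converges to
$$R=M_2-\int f^2d\mu .$$
The probability measure $\mu_f$ describes how a fresh clean sample spreads over the eigenvectors of $S$.

**Assumption 2.** $f$ extends to a compactly supported $C^6$ function on $\mathbb R$.

**Remark 1.** Assumption 2 holds if the density of $\mu$ vanishes on its support only at non-degenerate square-root edges. Indeed, $\underline m$ is analytic where the density is positive [21]. At such an edge $x_0$ it is analytic in $\sqrt{x-x_0}$, so the product $|\underline m|^2$ of its two branches is analytic in $x$. Degenerate points require $1/c$ to be a critical value of $m\mapsto\int(\frac{tm}{1+tm})^2\nu(dt)$. Thus, for finitely supported $\nu$, the assumption holds for all but finitely many $c$.

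The pair $(C,S)$ converges in joint moments to $(\mathsf C,\mathsf S)$, where $\mathsf S=\mathsf C^{1/2}\mathsf W\mathsf C^{1/2}$. Here $\mathsf C$ and $\mathsf W$ are free operators in an algebra with faithful trace $\tau$. Their laws are $\nu$ and the Marčenko–Pastur law of ratio $c$.

## III. Large-dimensional robustness: the minimax influence

### A. Contamination model

Let $k=\lfloor\epsilon n\rfloor$. An adversary sees $C$ and $x_1,\dots,x_n$, and replaces $k$ samples of its choice by arbitrary vectors. The statistician receives the resulting matrix $Y=[y_1,\dots,y_n]$.

**Definition 1.** The minimax risk is
$$\mathcal R_N(\epsilon)=\inf_{\hat C}\ \sup_{C\in\mathcal O_N}\ \sup_{\text{adversary}}\ \frac1N\,\mathbb E\|\hat C(Y)-C\|_F^2 .$$
The infimum is over all estimators, which may be randomized and may depend on $\Lambda_N$ and $\epsilon$.

**Remark 2.** Regularized Maronna estimators break down in this model. For $\rho\in(0,1)$ and a bounded, positive, nonincreasing $u$, they solve
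$$\hat C=\frac{1-\rho}n\sum_iu\Big(\frac1Ny_i^T\hat C^{-1}y_i\Big)y_iy_i^T+\rho\,\mathrm{Id}.$$
Let the outliers be $k$ copies of one vector of squared norm $N$. Since $\hat C\succeq\rho\,\mathrm{Id}$, each has weight at least $u(1/\rho)$. So $\|\hat C\|$ is at least of order $\epsilon N$, while $\frac1N\operatorname{Tr}\hat C$ stays bounded. The trace-normalized loss diverges.

### B. Main result

Define
$$F(x)=f(x)+c\int y\,f^{[1]}(x,y)\,\mu(dy),\qquad H(C,S)=DF(S)[C-f(S)],$$
and put $\mathsf H=H(\mathsf C,\mathsf S)$. Lemma 1 below shows that a plausible new sample $z$ moves $f(S)$ by $DF(S)[zz^T/n]$, to leading order. Hence $z^THz$ measures how well this move is aligned with the estimation error. Set
$$b=c\iint F^{[1]}(x,y)^2\mu_f(dx)\mu_f(dy),\tag{2}$$
$$\gamma=\inf_{\varphi}\Big\{\lambda_{\max}\big(\varphi(\mathsf S)-\mathsf H\big)-\int\varphi\,d\mu_f\Big\},\tag{3}$$
where $\varphi$ ranges over continuous functions or, equivalently, polynomials. Neither quantity depends on the extension of $f$. (When $c>1$, the coefficient of $f'(0)$ in $F'(0)$ is $1-c\mu((0,\infty))=0$.)

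**Theorem 2.** *Let Assumptions 1–2 hold, and put $\kappa=2(b+\gamma)$. Then*
$$\lim_{\epsilon\to0}\ \limsup_{N\to\infty}\ \frac1\epsilon\,\big|\mathcal R_N(\epsilon)-R-\kappa\epsilon\big|=0 .$$

Theorem 2 follows from Theorems 3 and 4 below. All proofs are in the Appendix. The next result interprets the two terms of $\kappa$.

**Proposition 1.** *The minimax risk based on $n-k$ clean samples is $R+b\epsilon+o(\epsilon)$, in the same iterated limit. Moreover,*
$$b\ge\frac{R^2}c>0,\qquad\gamma\ge\frac{\lambda_-}{\lambda_+-\lambda_-}\,b>0 .$$

An outlier thus costs $b$ for the sample it removes, and another $b$ because the estimator reacts to a point that cannot be told from a real one. It costs a further $2\gamma$ because it can be aimed. Formula (3) is the Lagrange dual of the problem of minimizing $z^THz/N$ over vectors whose spectral measure with respect to $S$ is $\mu_f$.

### C. The case of linear shrinkage

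The optimal linear shrinkage parameter and its loss are [1], [10]
$$\rho^\star=\frac c{c+M_2-1},\qquad\mathcal L^\star=\frac{c(M_2-1)}{c+M_2-1}.$$
On clean data, linear shrinkage is optimal when $\nu$ is the limiting law of an inverse Wishart matrix [4]. In this case $\kappa$ is explicit.

**Corollary 1.** *Let $\nu$ be the inverse Marčenko–Pastur law with mean $1$ and second moment $M_2$. Then $R=\mathcal L^\star$, $b=(1-\rho^\star)\mathcal L^\star$, and*
$$\kappa=2(1-\rho^\star)\Big(2\sqrt{M_2\mathcal L^\star}-\mathcal L^\star\Big).$$

For $c=3/2$ and $M_2=2$, this gives $R=0.6$, $b=0.24$ and $\kappa\approx1.27$. One outlier then costs about $5.3$ missing samples.

## IV. An estimator with minimal influence

### A. General form

For $T\subset[n]$, let $A_T=Y_T^TY_T/n$ and $S_T=Y_TY_T^T/n$. Let $\psi(v)$ be the largest Euclidean norm of a subvector of $v$ with at most $7k$ entries. Put $K_0=\lambda_+(2+\sqrt c)^2$. The estimator uses $k$, $\lambda_+$ and three tuning constants $L,\theta,M$.

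1. *Normalization.* Rescale each $y_i$ to norm $\sqrt N$, replacing zero vectors arbitrarily. Set $T=[n]$.

2. *Spectral filter.* While $\|A_T\|>2K_0$, take a top unit eigenvector $v$ and delete one index, choosing $i$ with probability $v_i^2$. On termination, set $\hat m_l=\frac1n\operatorname{Tr}A_T^l$.

3. *Row filter.* For $l=1,\dots,L$, compute $B=A_T^l-\hat m_l\mathrm{Id}$ and keep it fixed during stage $l$. While some surviving row $i$ of $B$, restricted to the surviving columns, has $\psi>\theta^{L+1-l}$, do the following. Among the entries realizing $\psi$, choose $j$ with probability proportional to $B_{ij}^2$. Delete $i$ and $j$ from $T$.

4. *Shrinkage.* Let $\hat\mu$ be the spectral law of $S_T$. Define $\hat\mu_f$ by (1), with $N/n$ and $\hat\mu$ in place of $c$ and $\mu$. In the Sobolev space $\mathcal H=H^6([-1,2K_0+1])$, compute
$$\hat g=\arg\min_g\int g^2d\hat\mu-2\int g\,d\hat\mu_f+M\epsilon\|g\|_{\mathcal H}^2 .$$
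Return $\hat g(S_T)$, with eigenvalues clipped to $[0,\lambda_+]$.

Both $\hat\mu$ and $\hat\mu_f$ have at most $n$ nonzero atoms, so Step 4 is a linear system. The whole procedure runs in polynomial time.

Step 2 is the usual filter of [13]. Step 3 borrows the idea of deleting both ends of an edge from the classical vertex cover approximation. It inspects pairs of samples, through every power of the Gram matrix up to $L$, whereas an M-estimator inspects one quadratic form per sample.

### B. Asymptotic performance

**Theorem 3.** *Let Assumptions 1–2 hold and let $\delta>0$. If $M$ and $L$ are large enough, and $\theta$ is small enough given $L$, then for all sufficiently small $\epsilon$,*
$$\limsup_{N\to\infty}\ \sup_{C\in\mathcal O_N}\ \sup_{\text{adversary}}\frac1N\mathbb E\|\hat C-C\|_F^2\le R+(\kappa+\delta)\epsilon .$$
*The bound also holds if each clean sample is multiplied by an arbitrary positive factor.*

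The last statement covers elliptical data, with no moment condition on the radii.

## V. A least favorable contamination

**Theorem 4.** *Let Assumptions 1–2 hold, let $C$ be uniform on $\mathcal O_N$, and let $\delta>0$. For all sufficiently small $\epsilon$, there is an adversary such that:*

*(i) $Y$ has exactly the same law as $[x_1,\dots,x_n]$;*

*(ii) $\liminf_N\inf_{\hat C}\frac1N\mathbb E\|\hat C(Y)-C\|_F^2\ge R+(\kappa-\delta)\epsilon$.*

By (i), no test detects the contamination. Approximate indistinguishability would not be enough here, since the data have order $N^2$ degrees of freedom and small distortions can expose the outliers. We obtain exactness from a measure-preserving flow, in the spirit of Hamiltonian Monte Carlo [22]. It rotates a posterior draw of $C$ until its most damaging directions line up with a set of plausible samples.

## VI. Discussion and concluding remarks

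We have determined the first-order cost of adversarial outliers in large-dimensional covariance estimation. In fixed dimension, lowering the gross-error sensitivity of an estimator generally costs efficiency [12]. In the proportional regime, one efficiently computable family has both the optimal clean risk and, in the limit of its tuning constants, the optimal influence.

The result has limits. It does not give the minimax risk at a fixed $\epsilon$ beyond first order, where interactions between outliers can no longer be neglected. It excludes $c=1$ and spectra for which $f$ is not smooth. The tuning constants are not explicit, and their choice at finite $N$ remains to be studied.

## Appendix

We let $N\to\infty$ first and $\epsilon\to0$ second. The symbol $o(\cdot)$ refers to this iterated limit, and $o_N(\cdot)$ to $N\to\infty$ at fixed $\epsilon$. In particular $o_N(N)=o(k)$. "W.h.p." means with probability $1-o_N(1)$, and estimates on random quantities hold w.h.p. All losses are bounded and all Gaussian matrix norms have bounded moments after scaling, so exceptional events are negligible in expectations. Constants $K$ do not depend on $N$ or $\epsilon$. We write
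$$\ell(S)=\tfrac1N\|C-f(S)\|_F^2,\qquad S_Z=ZZ^T/n .$$
Only five continuous derivatives of $f$ are used.

### A. Preliminary results

We use four standard facts. In the first two, $S_I=\frac1n\sum_{i\in I}x_ix_i^T$.

**(F1)** W.h.p. $\|S_{[n]}\|\le K_0$. For fixed $I$ with $|I|\ge n-7k$, the nonzero eigenvalues of $S_I$ lie w.h.p. in $\mathcal J=[K_1,K_0]$, where $K_1=\lambda_-(1-\sqrt c)^2/2$. The function $\underline m$ extends continuously to $\mathbb R\setminus\{0\}$ [21], so $\mu$ has a bounded density on $\mathcal J$.

**(F2)** Let $\mathsf S_t$ be the limit of $S_I$ when $|I|/n\to t$. For every noncommutative polynomial $p$,
$$\max_{|I|\ge n/2}\Big|\tfrac1N\operatorname{Tr}p(C,S_I)-\tau\,p(\mathsf C,\mathsf S_{|I|/n})\Big|=o_N(1).$$
For one $I$, this is asymptotic freeness [23]. Write the data as $C^{1/2}G$. On the convex set $\|G\|\le K\sqrt n$, the normalized trace is $K/N$-Lipschitz in $G$. Gaussian concentration gives deviation probabilities $e^{-N^2/K}$, which allow a union bound over $2^n$ sets.

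**(F3)** For self-adjoint $p$, $\lambda_{\max}\,p(\mathsf C,\mathsf S_t)\to\lambda_{\max}\,p(\mathsf C,\mathsf S)$ as $t\to1$. Indeed, the Marčenko–Pastur laws and their supports converge, since $c\ne1$. Joint convergence of the traces and norms of polynomials is preserved under reduced free products [24], [25].

**(F4)** For symmetric $A,B$ of bounded norm, and in each of our three norms,
$$\|g(A)-g(B)\|_*\le K\|g\|_{C^2}\|A-B\|_*,\qquad\|Dg(A)[E]\|_*\le K\|g\|_{C^2}\|E\|_* .$$
Also $\|Dg(A)[E]-Dg(B)[E]\|\le K\|g\|_{C^3}\|A-B\|\|E\|$. These follow from Fourier inversion and Duhamel's formula. The map $f\mapsto F$ is linear and bounded from $C^{r+1}$ to $C^r$.

#### 1) Adding a thin block

Let $S\succeq0$, and let $Z$ have $j\le7k$ columns, with $\|S\|,\|S_Z\|\le2K_0$. Call $Z$ *$(L,\theta)$-typical for $S$* if
$$\Big\|\tfrac1nZ^TS^lZ-c\Big(\int x^ld\mu_f\Big)\mathrm{Id}\Big\|_F\le\theta\sqrt k,\qquad0\le l<L .$$

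**Lemma 1.** *For each $\delta>0$ there are $L,\theta$ such that, if $Z$ is $(L,\theta)$-typical for $S$, then $\Delta=f(S+S_Z)-f(S)$ satisfies*
$$\|\Delta-DF(S)[S_Z]\|_1\le\delta k,\qquad\big|\|\Delta\|_F^2-jcb\big|\le\delta k .$$
*Consequently, for every $C\in\mathcal O_N$ and large $N$,*
$$\Big|\ell(S+S_Z)-\ell(S)-\frac jnb+\frac2N\operatorname{Tr}\big(H(C,S)S_Z\big)\Big|\le K\delta\epsilon .\tag{4}$$

*Proof.* Since $\|S_Z\|_1\le Kk$, (F4) reduces the claim to polynomial $f$. Let $Q=(S-w)^{-1}$. The Cauchy and Woodbury formulas give, on a large circle,
$$\Delta=\frac1{2\pi i\,n}\oint f(w)\,QZ\Big(\mathrm{Id}+\tfrac1nZ^TQZ\Big)^{-1}Z^TQ\,dw .$$
Expand $Q$ in powers of $1/w$ and use (1). The middle inverse is then within $K(\theta+2^{-L})\sqrt k$ of $-w\underline m(w)\mathrm{Id}$ in Frobenius norm. Replacing it by this scalar changes $\Delta$ by at most $K(\theta+2^{-L})k$ in trace norm.

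After the replacement, the entries of $S_Z$ in an eigenbasis of $S$ are multiplied by
$$\frac1{2\pi i}\oint\frac{-w\underline m(w)f(w)}{(w-x)(w-y)}dw=F^{[1]}(x,y),$$
because $-w\underline m(w)=1+c\int\frac{t}{w-t}\mu(dt)$. This proves the first bound.

Write $F^{[1]}(x,y)=\sum p_{rs}x^ry^s$. Then
$$\|DF(S)[S_Z]\|_F^2=\sum p_{rs}p_{r's'}\operatorname{Tr}\Big(\tfrac1nZ^TS^{r+r'}Z\cdot\tfrac1nZ^TS^{s+s'}Z\Big)=jcb+O(\theta k).$$
Together with $\|\cdot\|_F^2\le\|\cdot\|\,\|\cdot\|_1$, this gives the second bound. For (4), expand the square and use that $DF(S)$ is self-adjoint for the trace inner product. ∎

#### 2) Rows of the Gram matrix

Let $m_l=c\int x^ld\mu$ for $l\ge1$. For a set $T$ of samples with $\|A_T\|\le2K_0$, put
$$r_l(T)=\max_{i\in T}\psi\big(\text{row $i$ of }A_T^l-m_l\mathrm{Id}\big),\qquad r_{<l}=\max_{1\le s<l}r_s,\qquad r_{<1}=0 .$$

**Lemma 2.**

*(a) Let $T'\subset T$ omit at most $7k$ indices. For $i\in T'$, row $i$ of $A_{T'}^l$ is within $Kr_{<l}(T)$, in Euclidean norm, of row $i$ of $A_T^l$ restricted to $T'$.*

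*(b) For clean data, $r_l(I)=o(1)$ simultaneously for all $I$ with $|I|\ge n-7k$.*

*(c) If $T=I\sqcup J$, $|J|\le7k$ and $r_{<L+1}(T)\le\theta$, then $Y_J$ is $(L,K\theta)$-typical for $S_I$.*

*Proof.* (a) Let $A=A_T$, and let $P$ project on the coordinates in $T'$. Telescoping gives
$$A^lP-A(PA)^{l-1}P=\sum_{s=1}^{l-1}A^s(\mathrm{Id}-P)A(PA)^{l-s-1}P .$$
For $i\in T'$, row $i$ of $A^s(\mathrm{Id}-P)$ has norm at most $r_s(T)$.

(b) The clean Gram matrix is invariant in law under orthogonal conjugation. So the diagonal entries of its $l$-th power converge uniformly to $m_l$. The off-diagonal part of each row is a vector of bounded norm with uniform direction. By concentration on the sphere, its $\psi$-norm is $O(\sqrt{\epsilon\log(1/\epsilon)})$ with exponentially high probability. This treats $I=[n]$, and (a) gives the rest.

(c) The Schur complement formula gives
$$\mathrm{Id}+\tfrac1nY_J^T(S_I-w)^{-1}Y_J=-\frac1w\Big[\big((A_T-w)^{-1}\big)_{JJ}\Big]^{-1}.$$
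Expanding at infinity expresses $\frac1nY_J^TS_I^lY_J$ as a fixed polynomial in the blocks $(A_T^s)_{JJ}$, $s\le l+1$. Each block is within $K\theta\sqrt k$ of $m_s\mathrm{Id}$ in Frobenius norm. By (1), the value of the polynomial at these scalars is $c\int x^ld\mu_f$. ∎

#### 3) Narrow spectral windows

The next lemma is a spectral-norm relative of the eigenvector overlap estimates in [2], [26], [27].

**Lemma 3.** *Let $S$ be formed from $n'\in\{n-k,n\}$ clean samples. There is a continuous function $g$ on $(0,\infty)$ with the following property. Given $\delta>0$, for all small $\eta$, every interval $\mathcal I\subset\mathcal J$ of length $\eta$, every $x\in\mathcal I$, and all small $\epsilon$, the spectral projection $P$ of $S$ on $\mathcal I$ satisfies w.h.p.*
$$\|P(C^{-1}-g(x))P\|\le\delta .$$

*Proof.* The nonzero eigenvalues of $S$, in random order, and their eigenvectors have density proportional to [28]
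$$\prod_i\lambda_i^{(|N-n'|-1)/2}e^{-n\lambda_iu_i^TC^{-1}u_i/2}\prod_{i<j}|\lambda_i-\lambda_j| ,\tag{5}$$
with respect to Lebesgue measure and the invariant measure on frames. Put
$$\Psi(x)=\tfrac{|1-c|}2\log x+c\int_{y>0}\log|x-y|\,\mu(dy).$$
By (F1), $\Psi$ is $C^1$ on $(0,\infty)$. Let $g=2\Psi'$. Choose $t<K_1/4$ such that $|g(y)-g(x)|\le\delta/4$ for $x\in\mathcal J$ and $|y-x|\le2t$. Take $\eta\le t/2$. Call a list of nonzero eigenvalues *good* if it lies in $\mathcal J$ and its empirical law is in a small weak neighborhood of the limit.

*One eigenvector.* Condition on all the $u_i$ and on a good list $(\lambda_j)_{j\ge2}$. With $\alpha=u_1^TC^{-1}u_1$, the density of $\lambda_1$ is proportional to $\exp\{n(\Psi_N(\lambda)-\alpha\lambda/2)\}$, where $\Psi_N$ is the empirical version of $\Psi$.

Suppose $\alpha\ge g(x)+\delta/2$. Then $\Psi(\lambda)-\alpha\lambda/2$ has slope at most $-\delta/8$ on $[x-2t,x+2t]$. Its supremum on $\mathcal I$ is therefore below its average on $\mathcal I'=[x-2t,x-t]$ by at least $\delta t/16$.

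For a small enough neighborhood, $\Psi_N\le\Psi+\delta t/64$ on $\mathcal I$, by truncating the logarithm from below. Also, the averages of $\Psi_N$ and $\Psi$ on $\mathcal I'$ differ by at most $\delta t/64$, since $y\mapsto\int_{\mathcal I'}\log|\lambda-y|\,d\lambda$ is continuous. Jensen's inequality on $\mathcal I'$ then bounds the conditional probability of $\lambda_1\in\mathcal I$ by $e^{-n\delta t/32}$. The case $\alpha\le g(x)-\delta/2$ is symmetric.

Summing over labels, the event $\mathcal E$ that the spectrum is good and some eigenvector in the window has $|u_i^TC^{-1}u_i-g(x)|\ge\delta/2$ has probability at most $Ne^{-n\delta t/32}$.

*The whole window.* Now condition on good eigenvalues, on $P$, and on the eigenvectors outside the window. The rank of $P$ is at most $K\eta n$. A reflection of its range changes the exponent in (5) by at most $Kn\eta$, because $\|P(S-x)P\|\le\eta$. So any one eigenvector in the window has density at least $e^{-Kn\eta}$ relative to the uniform law on the unit sphere of that range.

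If $\|P(C^{-1}-g(x))P\|>\delta$, then $|u^TC^{-1}u-g(x)|\ge\delta/2$ on a cap of measure at least $(\delta/K)^{K\eta n}$. In that case $\mathcal E$ has conditional probability at least $e^{-Kn\eta}(\delta/K)^{K\eta n}$. Hence the probability that the spectrum is good and the conclusion fails is at most
$$Ne^{-n\delta t/32}\,e^{Kn\eta}(K/\delta)^{K\eta n}.$$
Since $t$ does not depend on $\eta$, this tends to zero for small $\eta$. ∎

#### 4) The posterior mean

In expectations, $C$ is from now on uniform on $\mathcal O_N$. Its posterior given clean data has density proportional to $\exp(-\frac n2\operatorname{Tr}C^{-1}S)$.

**Lemma 4.** *For $n$ clean samples, $\mathbb E\|\mathbb E[C\mid S]-f(S)\|_F^2=o_N(N)$.*

*Proof.* By symmetry, $\mathbb E[C\mid S]=\sum f_iu_iu_i^T$, where the $f_i$ are bounded and are constant on the kernel. Integration by parts along rotations of the plane $(u_i,u_j)$ gives
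$$f_j-f_i=n(\lambda_i-\lambda_j)\,\mathbb E\big[(u_i^TCu_j)(u_i^TC^{-1}u_j)\mid S\big].$$
Sum the absolute values over the pairs in a window $\mathcal I$ of length $\eta$, and apply Cauchy–Schwarz. If $\bar f_{\mathcal I}$ is the average of the $f_i$ in the window, we obtain
$$\sum_{\lambda_i\in\mathcal I}|f_i-\bar f_{\mathcal I}|\le Kn\eta\,\mathbb E\big[\|P(C^{-1}-g(x))P\|\mid S\big].$$
By Lemma 3, the sum over the $K/\eta$ windows covering $\mathcal J$ has expectation at most $K\delta n$ for large $N$.

By Theorem 1, $\bar f_{\mathcal I}\to\mu_f(\mathcal I)/\mu(\mathcal I)$ whenever $\mu(\mathcal I)>0$, and likewise on the kernel. The remaining windows contain $o_N(N)$ eigenvalues. Since $f$ is uniformly continuous, letting $\eta$ and $\delta$ tend to zero proves the lemma. ∎

**Lemma 5.** *For clean data:*

*(a) uniformly over $I$ with $|I|=n-r\ge n-7k$, we have $\ell(S_I)=R+br/n+o(\epsilon)$;*

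*(b) for fixed $I$ with $|I|=n-k$, we have $\mathbb E\|\mathbb E[C\mid S_I]-f(S_I)\|_F^2=o(k)$.*

*Proof.* (a) By (F2) and polynomial approximation, it suffices to treat the expectation for fixed $I$. Lemma 4 and orthogonality give
$$\mathbb E\ell(S_I)=\mathbb E\ell(S_{[n]})+\tfrac1N\mathbb E\|f(S_{[n]})-f(S_I)\|_F^2+o_N(1).$$
By Lemma 2(b) and (c), the block $Z$ of omitted samples is $(L,o(1))$-typical for $S_I$, for every $L$. Now apply Lemma 1.

(b) By the tower property and Lemmas 4 and 1, the difference equals $DF(S_I)[\mathbb E[S_Z\mid S_I]]$, up to an error of mean square $o(k)$. But $\mathbb E[S_Z\mid S_I]=\frac kn\mathbb E[C\mid S_I]$ has squared Frobenius norm $O(\epsilon^2N)=o(k)$. ∎

### B. Proof of the result in Section IV

Step 1 removes any positive factors. It changes the clean Gaussian matrix by $o_N(\sqrt n)$ in spectral norm, because $\max_i|\|x_i\|^2/N-1|\to0$. None of the estimates below is affected by such a change. Call the $k$ replaced indices outliers and the others inliers.

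#### 1) The filter

We claim that, for small $\theta$, each of the first $3k$ deletion steps has two properties, conditionally on the past:

- it deletes an outlier with probability at least $1/2$;
- the expected number of deleted inliers minus deleted outliers is at most $K\theta^2$.

Here $K$ may depend on $L$. During these steps at most $6k$ indices are deleted, so at most $7k$ clean samples are missing.

In Step 2, the top eigenvector is $v=Y_T^Tu/\sqrt{n\lambda}$ for a unit vector $u$, with $\lambda>2K_0$. Its squared mass on the inliers is at most $K_0/\lambda<1/2$, which gives both properties. At the end of Step 2, $|\hat m_l-m_l|\le K\epsilon$, since the two Gram matrices are bounded and share all but $O(k)$ indices.

For Step 3, put $\theta_l=\theta^{L+1-l}$. Suppose inductively that $r_{<l}(T)\le K\theta_{l-1}$ at the start of stage $l$. Let $I$ be the set of inliers in $T$. By Lemma 2(a) and (b), each row of $B_{II}$ has $\psi$-norm at most $K\theta_{l-1}+o(1)\le K\theta\theta_l$.

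Thus, if the selected row $i$ is an inlier, then $j$ is an inlier with probability at most $K\theta^2$. So the deleted pair contains an outlier with probability at least $1-K\theta^2$, which gives both properties. At the end of the stage, the stopping rule and Lemma 2(a) give $r_{<l+1}\le K\theta_l$. This closes the induction.

There are only $k$ outliers, so by Azuma's inequality the filter stops within $3k$ steps w.h.p. Write the final set as $T=I\sqcup J$, where $J$ holds the $j$ surviving outliers. By Azuma's inequality again, at most $k-j+K\theta^2k$ inliers were deleted. Therefore
$$n-|I|\le2k-j+K\theta^2k .\tag{6}$$
By Lemma 2(c), $Z=Y_J$ is $(L,K\theta)$-typical for $S_I$.

#### 2) The surviving outliers

Fix $\delta>0$. Choose a polynomial $\varphi$ within $\delta$ of the infimum in (3), and let $\lambda=\lambda_{\max}(\varphi(\mathsf S)-\mathsf H)$. Take $L>\deg\varphi$.

By (F4), $H$ is a uniform limit of polynomials in its two arguments. By (F2) and (F3), for small $\epsilon$ the bounded matrix $\varphi(S_I)-H(C,S_I)$ has only $o_N(N)$ eigenvalues above $\lambda+\delta$. This holds uniformly in $I$, so it applies to the set chosen by the adversary and the filter. Hence
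$$-\operatorname{Tr}H(C,S_I)S_Z\le(\lambda+\delta)\operatorname{Tr}S_Z-\operatorname{Tr}\varphi(S_I)S_Z+o_N(N).$$
By typicality, the right side is at most $cj(\gamma+2\delta)+K\theta k$.

Insert this bound, Lemma 5(a) and (6) into (4). For large $L$ and then small $\theta$,
$$\ell(S_T)\le R+\frac{2k-j}nb+\frac jn(b+2\gamma)+K\delta\epsilon\le R+\kappa\epsilon+K\delta\epsilon .\tag{7}$$
The last step uses $j\le k$ and $\gamma\ge0$ (Proposition 1). The constant in (7) does not depend on $\delta$, $L$ or $\theta$.

#### 3) The estimated shrinkage function

The matrix $S_T$ differs from the full clean sample covariance by a bounded matrix of rank at most $8k$. So $\hat\mu$ and $\mu$ are within Kolmogorov distance $K\epsilon$.

The empirical version of the right side of (1) is a Nevanlinna function tending to $1$ at infinity, with poles in $[0,2K_0]$. Thus $\hat\mu_f$ is a positive measure on that interval. On bounded sets, $|\underline m(w)|\ge|\operatorname{Im}w|/K$, and the same holds for its empirical version. So the Stieltjes transforms of $\hat\mu_f$ and $\mu_f$ differ by at most $K\epsilon|\operatorname{Im}w|^{-4}$. The Helffer–Sjöstrand formula and the embedding $\mathcal H\subset C^5$ give
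$$\Big|\int g\,d(\hat\mu_f-\mu_f)\Big|\le K\epsilon\|g\|_{\mathcal H}.$$
By (F4) in trace norm and Theorem 1, we also have
$$\Big|\tfrac1N\operatorname{Tr}Cg(S_T)-\int g\,d\mu_f\Big|\le K\epsilon\|g\|_{\mathcal H}.\tag{8}$$

Define $\mathcal T$ on $\mathcal H$ by $\langle g,\mathcal Tg\rangle=\int g^2d\mu$, and define $\hat{\mathcal T}$ likewise from $\hat\mu$. Then $\|\hat{\mathcal T}-\mathcal T\|\le K\epsilon$. Take for $f$ the extension of least $\mathcal H$-norm, so that $f\perp\ker\mathcal T$.

Put $s=M\epsilon$ and $g_s=(\mathcal T+s)^{-1}\mathcal Tf$. The spectral theorem and dominated convergence give
$$\|g_s-f\|_{\mathcal H}\to0,\qquad\int(g_s-f)^2d\mu=o(s)\qquad(s\to0).$$
The normal equations for $\hat g$ give
$$\|(\mathcal T+s)(\hat g-g_s)\|_{\mathcal H}\le K\epsilon(1+\|\hat g\|_{\mathcal H}).$$
For large $M$, it follows that $\|\hat g-g_s\|_{\mathcal H}\le K/M$ and $\int(\hat g-g_s)^2d\mu\le K\epsilon/M$.

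Let $d=\hat g-f$. By (8),
$$\begin{aligned}\tfrac1N\|C-\hat g(S_T)\|_F^2-\ell(S_T)&=\int(d^2+2fd)\,d\hat\mu-\tfrac2N\operatorname{Tr}Cd(S_T)\\&\le\int d^2d\mu+K\epsilon\|d\|_{\mathcal H}\le K\epsilon/M+o(\epsilon).\end{aligned}$$
Clipping can only reduce the loss, and it makes the loss bounded. Together with (7), this proves Theorem 3. ∎

### C. Proof of the result in Section V

Let $X$ hold $n-k$ clean samples, and let $S=XX^T/n$. Fix a small $\delta>0$, and take $\eta\le\delta$ for which Lemma 3 holds with accuracy $\delta^2$. In this section, constants $K$ do not depend on $\delta$ or $\eta$, while constants $K'$ may.

#### 1) Choice of directions

Partition $\mathcal J$ into intervals of length $\eta$, and add the cell $\{0\}$ if $c>1$. Let $\mathcal I_a$ be the cells of positive $\mu$-mass, and pick $x_a\in\mathcal I_a$. Let $P_a$ and $\mathsf P_a$ be the corresponding spectral projections of $S$ and $\mathsf S$, and let $N_a=\operatorname{rank}P_a$.

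Put $\mathsf H^\eta=H(\mathsf C,\sum x_a\mathsf P_a)$. It is a real polynomial in $\mathsf C$ and the $\mathsf P_a$. By (F4), $\|\mathsf H^\eta-\mathsf H\|\le K\eta$.

Let $\omega$ range over sums of terms $qq^*$, with $q$ a real polynomial in $\mathsf C$ and the $\mathsf P_a$, normalized by $\tau(\omega)=1$. The closure of the set of points $\big((\tau(\mathsf P_a\omega))_a,-\tau(\mathsf H^\eta\omega)\big)$ is compact and convex. Its support function in the direction $((\varphi_a)_a,t)$ is $\lambda_{\max}(\sum\varphi_a\mathsf P_a-t\mathsf H^\eta)$.

For $t\ge0$, this is at least $\sum\varphi_a\mu_f(\mathcal I_a)+t(\gamma-K\eta)$. For $t=0$ this is clear. For $t>0$ it follows from (3), since a step function can be approximated from below, $\mu$-almost everywhere, by continuous functions. So the set cannot be strictly separated from the ray $\{((\mu_f(\mathcal I_a))_a,z):z\ge\gamma-K\eta\}$, and the two meet.

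Hence there is $\omega$ such that, with $\beta_a=\tau(\mathsf P_a\omega)$,
$$\tau(\omega)=1,\qquad|\beta_a/\mu_f(\mathcal I_a)-1|\le\delta\ \text{ for all }a,\qquad-\tau(\mathsf H\omega)\ge\gamma-K\delta .\tag{9}$$
Mixing in a small multiple of the identity, we may take $\omega$ invertible. We also write $\omega$ for the same polynomial evaluated at $C$ and the $P_a$. The first two conditions in (9) also hold for $\omega=C$.

Call a cell *dense* if $\mu(\mathcal I_a)\ge\delta\eta$. The other cells have total $\mu_f$-mass at most $K\delta$.

#### 2) A measure-preserving flow

Condition on $X$. We work on the event, holding w.h.p., that the nonzero spectrum of $S$ lies in $\mathcal J$ and $N_a\ge N\mu(\mathcal I_a)/2$ for all $a$.

The state is $(C,G,(\Gamma_a))$, where $a$ runs over the dense cells. Here $G$ and $\Gamma_a$ are $N\times k$ matrices, and the columns of $\Gamma_a$ lie in the range of $P_a$. Let $\Pi$ be the law with density proportional to $e^{-\mathcal V}$, where
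$$\mathcal V=\tfrac n2\operatorname{Tr}C^{-1}S+\tfrac12\|G\|_F^2+\sum_a\tfrac{N_a}2\|\Gamma_a\|_F^2 .$$
Under $\Pi$, the matrix $C$ follows the posterior, and $G$ and the $\Gamma_a$ are independent Gaussian matrices. Put
$$B=\omega^{1/2}G/\sqrt N,\qquad V_a=\beta_a^{-1/2}P_aB,\qquad\Omega=\sum_a(\Gamma_aV_a^T-V_a\Gamma_a^T).$$
Consider the differential equations
$$\dot C=[\Omega,C],\qquad\dot G=\Omega G,\qquad\dot\Gamma_a=\Omega\Gamma_a+\Phi_a,\qquad\Phi_a=\frac n{N_a}P_a[C^{-1},S]V_a .\tag{10}$$

**Lemma 6.** *For $\omega$ as in (9), or for $\omega=C$, the flow (10) preserves $\Pi$, and*
$$\mathbb E\Big\|B(\pi/2)-\sum_a\sqrt{\mu_f(\mathcal I_a)}\,\Gamma_a(0)\Big\|_F^2\le K\delta k+o(k).$$

*Proof.* The matrix $\Omega$ is antisymmetric and commutes with every $P_a$. We have
$$\frac d{dt}\,\tfrac n2\operatorname{Tr}C^{-1}S=-n\sum_a\langle\Gamma_a,[C^{-1},S]V_a\rangle ,$$
and this is cancelled by the terms $\Phi_a$. So $\mathcal V$ is conserved and solutions are global.

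The group of rotations of the ranges of the $P_a$ acts on the state and preserves the reference measure. Under this action, $\Omega$ transforms by conjugation. If $(e_\alpha)$ is an orthonormal basis of the Lie algebra, the rotational part of (10) therefore has divergence $\sum_\alpha\langle[e_\alpha,\Omega],e_\alpha\rangle=0$. The terms $\Phi_a$ do not depend on $\Gamma$, so they are divergence-free too. Thus $\Pi$ is preserved.

We next bound $\Phi_a$. For the cell $\{0\}$ it vanishes. For the other cells,
$$P_a[C^{-1},S]P_a=\big[P_a(C^{-1}-g(x_a))P_a,\ P_a(S-x_a)P_a\big]$$
has norm at most $2\delta^2\eta$ w.h.p., by Lemma 3. Also $n/N_a\le K/(\delta\eta)$. By stationarity, $\mathbb E\|\Phi_a(t)\|_F^2\le K\delta^2k$ at every time.

Let $\dot U=\Omega U$ with $U(0)=\mathrm{Id}$. Equivariance gives $V_a(t)=U(t)V_a(0)$. The matrices $\tilde\Gamma_a=U^T\Gamma_a$ satisfy $\dot{\tilde\Gamma}_a=U^T\Phi_a$, and
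$$\dot U=U\sum_a\big(\tilde\Gamma_aV_a(0)^T-V_a(0)\tilde\Gamma_a^T\big).$$
By Duhamel's formula, for $t\le\pi/2$,
$$\|P_a(U(t)-e^{t\Omega(0)})\|_F\le K\|V_a(0)\|\int_0^{\pi/2}\|\Phi_a(s)\|_F\,ds .$$

Since $k/N_a=o(1)$, the $2k$ columns of $V_a(0)$ and $\Gamma_a(0)$ have Gram matrix $\mathrm{Id}+o(1)$ in spectral norm. So, at time zero, $\Omega V_a=\Gamma_a+o(1)$ and $\Omega\Gamma_a=-V_a+o(1)$. It follows that $e^{\pi\Omega(0)/2}V_a(0)=\Gamma_a(0)+o(1)$ in spectral norm. Hence
$$\mathbb E\|V_a(\pi/2)-\Gamma_a(0)\|_F^2\le K\delta^2k+o(k).$$
Multiply by $\beta_a$ and sum over the mutually orthogonal cells, using $\sum\beta_a\le1$ and (9). The part of $B$ outside the dense cells has mean square at most $K\delta k+o(k)$. ∎

#### 3) The adversary

Given $X$, draw one family $(\Gamma_a)$ and two pairs $(C',G')$ and $(C'',G'')$, all independent and with their laws under $\Pi$. Run two flows up to time $\pi/2$:

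- the flow with $\omega$ from (9), started at $(C',G',\Gamma)$; call the resulting matrices $C$ and $B$;
- the flow with $\omega=C$, started at $(C'',G'',\Gamma)$; let $Z$ be $\sqrt N$ times its final $B$.

Off the event used above, take $C=C'$ and draw $Z$ independently from the predictive law given $X$. Lemma 6 yields the following properties.

(P1) $(C,X)$ has the law of a uniform covariance together with $n-k$ clean samples from it.

(P2) $(X,Z)$ has the law of $n$ clean samples.

(P3) Given $(X,Z)$, the matrix $C'$ follows the posterior given $X$ alone.

(P4) $\mathbb E\|Z/\sqrt N-B\|_F^2\le K\delta k+o(k)$.

The construction is equivariant under rotations of $\mathbb R^N$. It is also invariant under right rotations of $X$ and of $Z$.

The adversary picks a uniformly random set $J$ of $k$ indices and calls the other samples $X$. It fills $J$ with $Z$, drawn from its conditional law given $(C,X)$. This is legitimate by (P1). By (P2), $Y$ has the clean law and is independent of $J$, which proves (i).

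Write $S_Y=S+S_Z$. By (P2) and Lemma 2, $Z$ is $(L,o(1))$-typical for $S$. By (P4), stationarity and (9),
$$-\tfrac1N\mathbb E\operatorname{Tr}H(C,S)S_Z\ge\epsilon\big(-\tau(\mathsf H\omega)-K\sqrt\delta\big)-o(\epsilon)\ge\epsilon(\gamma-K\sqrt\delta)-o(\epsilon).$$
Then (4) and Lemma 5(a) give
$$\mathbb E\ell(S_Y)\ge R+(\kappa-K\sqrt\delta)\epsilon-o(\epsilon).\tag{11}$$

Let $\Delta=C-f(S_Y)$. The Bayes risk is $\mathbb E\ell(S_Y)-\frac1N\mathbb E\|\mathbb E[\Delta\mid Y]\|_F^2$. So it remains to prove
$$\mathbb E\|\mathbb E[\Delta\mid Y]\|_F^2=o(k).\tag{12}$$

By (P3), after conditioning on $(X,Z)$ we may replace $\Delta$ by $\Delta_1+\Delta_2+\Delta_3$, where
$$\Delta_1=C-C'=\int_0^{\pi/2}[\Omega(t),C(t)]\,dt,\qquad\Delta_2=\mathbb E[C'\mid X]-f(S),\qquad\Delta_3=f(S)-f(S_Y).$$
Here $\Omega(t)$ and $C(t)$ refer to the first flow. By Lemma 5(b), $\mathbb E\|\Delta_2\|_F^2=o(k)$. For $i=1,3$, stationarity and (F4) give
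$$\mathbb E\|\Delta_i\|_F^2\le K'k,\qquad\mathbb E\|\Delta_i\|_1^2\le K'k^2 .$$

#### 4) Reduction to functions of $S_Y$

The following is a quadratic form of the Brascamp–Lieb inequalities on the orthogonal group [29].

**Lemma 7.** *Let $\mathcal P_J$ average a function on $O(n)$ over right multiplication by $O(J)\times O(J^c)$. If $h$ has mean zero and $J$ is a uniform $k$-subset, then $\mathbb E_J\|\mathcal P_Jh\|_2^2\le2\epsilon\|h\|_2^2$.*

*Proof.* Let $L_{ij}$ generate right rotations in the coordinate plane $(i,j)$. The Laplacian $-\sum_{i<j}L_{ij}^2$ commutes with every $\mathcal P_J$, so we may assume that $h$ is an eigenfunction, with eigenvalue $\lambda$. If $\lambda=0$, then $h$ is a multiple of the determinant and $\mathcal P_Jh=0$.

Otherwise, let $\mathcal D_J=-\sum L_{ij}^2$, summed over the pairs separated by $J$. This operator is nonnegative, commutes with $\mathcal P_J$, and agrees with the Laplacian on the range of $\mathcal P_J$. So $\lambda\|\mathcal P_Jh\|_2^2\le\langle h,\mathcal D_Jh\rangle$. A given pair is separated with probability at most $2\epsilon$. Averaging over $J$ finishes the proof. ∎

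Given $S_Y$, the matrix $Y$ has the law of a fixed matrix times a Haar element of $O(n)$. Put
$$h=\mathbb E[\Delta\mid Y]-\mathbb E[\Delta\mid S_Y],\qquad\Xi_J=\mathbb E[\Delta\mid Y,J].$$
Then $\mathcal P_J\Xi_J=\Xi_J$ by right invariance, and $\mathbb E\|\Xi_J\|_F^2\le K'k$. Applying Lemma 7 entrywise,
$$\mathbb E\|h\|_F^2=\mathbb E\langle\mathcal P_Jh,\Xi_J\rangle\le\big(2\epsilon\,\mathbb E\|h\|_F^2\cdot K'k\big)^{1/2}.$$
So $\mathbb E\|h\|_F^2=o(k)$.

#### 5) Functions of $S_Y$

By equivariance, $\mathbb E[\Delta_i\mid S_Y]$ is diagonal in an eigenbasis of $S_Y$ and scalar on its kernel. When $c>1$, the kernel contributes at most $K\,\mathbb E\|\Delta_i\|_1^2/N=o(k)$ to the mean square, for $i=1,3$.

Let $(\lambda_r,u_r)$ be the nonzero eigenvalues of $S_Y$ and their eigenvectors. By Jensen's inequality, it suffices to show
$$\mathbb E\sum_r(u_r^T\Delta_iu_r)^2=o(k),\qquad i=1,3 .$$
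The right singular vectors of $Y$ are uniform on the sphere and independent of $J$. So w.h.p. $\max_r\|Z^Tu_r\|^2/n\le K\epsilon$. Since $(S-\lambda_r)u_r=-S_Zu_r$, this gives
$$|u_r^T(S-\lambda_r)u_r|\le K\epsilon,\qquad\|(S-\lambda_r)u_r\|^2\le K\epsilon .\tag{13}$$
Taylor expansion of $f$ at $\lambda_r$ yields $|u_r^T\Delta_3u_r|\le K\epsilon$. The sum for $\Delta_3$ is thus $O(\epsilon^2N)=o(k)$.

For $\Delta_1$, fix a time $t$. We have
$$u_r^T[\Omega,C]u_r=2\sum_a\big(\langle\Gamma_a^Tu_r,V_a^TCu_r\rangle-\langle V_a^Tu_r,\Gamma_a^TCu_r\rangle\big).$$
Therefore
$$\sum_r(u_r^T[\Omega,C]u_r)^2\le K'\max_{r,a}\big(\|\Gamma_a^Tu_r\|^2+\|V_a^Tu_r\|^2\big)\sum_a\big(\|V_a\|_F^2+\|\Gamma_a\|_F^2\big).\tag{14}$$
The last sum is of order $K'k$. We show that the maximum is $o(1)$.

By stationarity, given $X$ and $C(t)$, each of $V_a$ and $\Gamma_a$ has independent Gaussian columns with covariance at most $K'/N$. Fix a small $\zeta>0$. Take a finite family of intervals of length $3\zeta$ whose middle thirds cover $\mathcal J$. For the spectral projection $P$ of $S$ on any of them, w.h.p.
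$$\|PV_a\|+\|P\Gamma_a\|\le K'(\sqrt\zeta+\sqrt\epsilon).$$
If $\lambda_r$ lies in the middle third, then (13) gives $\|(\mathrm{Id}-P)u_r\|\le K\sqrt\epsilon/\zeta$. Letting $\epsilon\to0$ and then $\zeta\to0$ shows that the maximum in (14) is $o(1)$.

These bounds are uniform in $t$. Integrating over $t$ proves (12). With (11), and since $\delta$ is arbitrary, Theorem 4 follows. ∎

### D. Proofs of the results in Section III

#### 1) Theorem 2

Theorem 3 gives the upper bound. Theorem 4 gives the lower bound, since a worst-case risk is at least a Bayes risk. ∎

#### 2) Proposition 1

Split $n$ clean samples into $X$ and a block $Z$ of $k$ columns, and let $S=XX^T/n$. By Lemma 5(a), $f(S)$ has risk $R+b\epsilon+o(\epsilon)$. By Lemma 5(b), the Bayes risk is the same up to $o(\epsilon)$. This proves the first statement.

Let $\Delta=f(S+S_Z)-f(S)$. By Lemma 4,
$$\mathbb E\langle\Delta,S_Z\rangle=\mathbb E\langle C-f(S),S_Z\rangle+o_N(N)=kcR+o(k).$$
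Also $\mathbb E\|\Delta\|_F^2=kcb+o(k)$ and $\mathbb E\|S_Z\|_F^2=kc^2+o(k)$. Cauchy–Schwarz gives $b\ge R^2/c$. If $R$ were zero, then $\mathsf C=f(\mathsf S)$ would commute with $\mathsf W$. This is impossible for two free, non-scalar operators.

Taking expectations in (4) and using Lemma 5(a) gives
$$R=R+2b\epsilon-2\tau(\mathsf C\mathsf H)\epsilon+o(\epsilon),$$
so $\tau(\mathsf C\mathsf H)=b$. By Theorem 1, $\tau(f(\mathsf S)\mathsf H)=0$.

Let $t=\lambda_-/(\lambda_+-\lambda_-)$ and $\omega=(1+t)f(\mathsf S)-t\mathsf C$. Then $\omega\succeq0$, and $\tau(\omega\varphi(\mathsf S))=\int\varphi\,d\mu_f$ for every $\varphi$. Testing (3) against $\omega$ gives $\gamma\ge-\tau(\omega\mathsf H)=tb$. ∎

#### 3) Corollary 1

The limiting quantities depend only on $\nu$ and $c$. So we may take $C=(d-N)W^{-1}$, where $W$ is standard Wishart with $d$ degrees of freedom and $N/(d-N)\to M_2-1$.

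Put $v=\mathcal L^\star$ and $\beta=1-\rho^\star$. Conjugacy of the inverse Wishart prior gives, in the limit,
$$f(x)=\rho^\star+\beta x,\qquad\mathsf C=\mathsf f^{1/2}\mathsf M\,\mathsf f^{1/2},\qquad\mathsf f=f(\mathsf S).$$
Here $\mathsf M$ is free from $\mathsf S$, and has the inverse Marčenko–Pastur law with mean $1$ and variance $v$. It follows that $R=v$ and $T:=\tau(\mathsf f^2)=M_2-v$. Also $F^{[1]}=\beta$, so $b=c\beta^2=\beta v$ and
$$\gamma/\beta=\inf_\varphi\Big\{\lambda_{\max}(\varphi(\mathsf S)+\mathsf f-\mathsf C)-\int\varphi\,d\mu_f\Big\}.$$

Put $\xi=\sqrt{v/M_2}$, $t=v(1-\xi)^2/\xi$ and $\mathsf A=\mathsf M+t\mathsf f^{-1}$. The $R$-transform $r$ of $\mathsf M$ satisfies $v\sigma r(\sigma)^2-r(\sigma)+1=0$ [4]. For $y\le0$, define
$$\sigma(y)=\tau\big((y-t\mathsf f^{-1})^{-1}\big),\qquad z(y)=y+r(\sigma(y)).$$
Let $\mathbb E_{\mathsf S}$ be the conditional expectation onto the algebra of $\mathsf S$. For $y$ near $-\infty$, subordination [30] gives
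$$\mathbb E_{\mathsf S}(z(y)-\mathsf A)^{-1}=(y-t\mathsf f^{-1})^{-1}.\tag{15}$$

Differentiating $z$ and writing $s=1-r(\sigma(y))$, we find
$$z'(y)=1-\frac{s^2}{v(1-s^2)}\cdot\frac{\tau((y-t\mathsf f^{-1})^{-2})}{\sigma(y)^2}.$$
The first fraction is strictly increasing in $y$. The second is nondecreasing, by Cauchy–Schwarz. At $y=0$ we have $\sigma=-1/t$ and $s=\xi$, so the two fractions equal $1/T$ and $T$. Hence $z'>0$ on $(-\infty,0)$, $z'(0)=0$ and $z(0)=1-\xi$.

The Cauchy transform of $\mathsf A$ therefore extends analytically to $(-\infty,1-\xi)$. So $\mathsf A\succeq1-\xi$, and (15) holds for all $y<0$.

The inequality $\mathsf A\succeq1-\xi$ reads $(1-\xi)\mathsf f-\mathsf C\preceq t$. Choosing $\varphi=-\xi f$ gives $\gamma/\beta\le t+\xi T$.

For the converse, set
$$\omega_y=t^2z'(y)\,\mathsf f^{-1/2}(z(y)-\mathsf A)^{-2}\mathsf f^{-1/2}\succeq0 .$$
Differentiating (15) shows that $\mathbb E_{\mathsf S}\omega_y\to\mathsf f$ in norm as $y\uparrow0$. Moreover,
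$$\tau\big(\omega_y(\mathsf C+t-z(y)\mathsf f)\big)=t^2z'(y)|\sigma(y)|\to0 .$$
So $\tau(\omega_y(\mathsf f-\mathsf C))\to t+\xi T$. Testing each $\varphi$ against $\omega_y$ gives $\gamma/\beta\ge t+\xi T$.

Finally, $t+\xi T=2\sqrt{M_2v}-2v$. Substituting in $\kappa=2(b+\gamma)$ gives the stated formula. ∎

## References

[1] O. Ledoit and M. Wolf, "A well-conditioned estimator for large-dimensional covariance matrices," *J. Multivar. Anal.*, 2004.

[2] O. Ledoit and S. Péché, "Eigenvectors of some large sample covariance matrix ensembles," *Probab. Theory Relat. Fields*, 2011.

[3] O. Ledoit and M. Wolf, "Nonlinear shrinkage estimation of large-dimensional covariance matrices," *Ann. Stat.*, 2012.

[4] J. Bun, J.-P. Bouchaud, and M. Potters, "Cleaning large correlation matrices: tools from random matrix theory," *Phys. Rep.*, 2017.

[5] R. A. Maronna, "Robust M-estimators of multivariate location and scatter," *Ann. Stat.*, 1976.

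[6] D. E. Tyler, "A distribution-free M-estimator of multivariate scatter," *Ann. Stat.*, 1987.

[7] E. Ollila and D. E. Tyler, "Regularized M-estimators of scatter matrix," *IEEE Trans. Signal Process.*, 2014.

[8] R. Couillet and M. R. McKay, "Large dimensional analysis and optimization of robust shrinkage covariance matrix estimators," *J. Multivar. Anal.*, 2014.

[9] D. Morales-Jimenez, R. Couillet, and M. R. McKay, "Large dimensional analysis of robust M-estimators of covariance with outliers," *IEEE Trans. Signal Process.*, 2015.

[10] N. Auguin, D. Morales-Jimenez, M. R. McKay, and R. Couillet, "Large-dimensional behavior of regularized Maronna's M-estimators of covariance matrices," arXiv:1804.09912.

[11] S. Hediger, J. Näf, and M. Wolf, "R-NL: Covariance matrix estimation for elliptical distributions based on nonlinear shrinkage," arXiv:2210.14854.

[12] F. R. Hampel, E. M. Ronchetti, P. J. Rousseeuw, and W. A. Stahel, *Robust Statistics: The Approach Based on Influence Functions*. Wiley, 1986.

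[13] I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra, and A. Stewart, "Robust estimators in high dimensions without the computational intractability," arXiv:1604.06443.

[14] M. Chen, C. Gao, and Z. Ren, "Robust covariance and scatter matrix estimation under Huber's contamination model," *Ann. Stat.*, 2018.

[15] P. Abdalla and N. Zhivotovskiy, "Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails," arXiv:2205.08494.

[16] S. Ozminkowski, H. Jiang, and M. Neykov, "Statistical guarantees for covariance estimation with adversarial corruption under constraints," arXiv:2610.10840.

[17] I. Diakonikolas, D. Kane, and A. Stewart, "Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures," *FOCS*, 2017.

[18] J. Duchi, S. Haque, and R. Kuditipudi, "A fast and slightly robust covariance estimator," arXiv:2502.20708.

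[19] C. Canonne, S. Hopkins, J. Li, A. Liu, and S. Narayanan, "The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination," arXiv:2307.10273.

[20] V. Iverson, G. Kamath, A. Mouzakis, and A. Smith, "Robust statistical estimators with bounded empirical sensitivity," arXiv:2605.21860.

[21] J. W. Silverstein and S.-I. Choi, "Analysis of the limiting spectral distribution of large dimensional random matrices," *J. Multivar. Anal.*, 1995.

[22] S. Duane, A. D. Kennedy, B. J. Pendleton, and D. Roweth, "Hybrid Monte Carlo," *Phys. Lett. B*, 1987.

[23] B. Collins and P. Śniady, "Integration with respect to the Haar measure on unitary, orthogonal and symplectic group," *Commun. Math. Phys.*, 2006.

[24] P. Skoufranis, "On a notion of exactness for reduced free products of C*-algebras," arXiv:1202.5455, Theorem 3.1.

[25] G. Pisier, "Strong convergence for reduced free products," arXiv:1203.3186.

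[26] Z. Lin and G. Pan, "Eigenvector overlaps in large sample covariance matrices and nonlinear shrinkage estimators," arXiv:2404.18173.

[27] X. Ding, Y. Li, and F. Yang, "Eigenvector distributions and optimal shrinkage estimators for large covariance and precision matrices," arXiv:2404.14751.

[28] H. Uhlig, "On singular Wishart and singular multivariate beta distributions," *Ann. Stat.*, 1994.

[29] F. Barthe, D. Cordero-Erausquin, M. Ledoux, and B. Maurey, "Correlation and Brascamp–Lieb inequalities for Markov semigroups," arXiv:0907.2858.

[30] P. Biane, "Processes with free increments," *Math. Z.*, 1998.
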